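\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ii}{{\tt i}}
\newcommand{\ov}{\overline}
\newcommand{\tx}{\tilde{x}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\tz}{\tilde{z}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\diag}{diag}

\title[Discrete torsion by a change of variables]
{Deforming an Orbifold with Discrete Torsion by a Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C\u ald\u araru, Giaquinto and Witherspoon deformed the crossed product
ring of the orbifold $\C^3/(\Z/2\times\Z/2)$ with discrete torsion, and
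found the center of the deformed ring. We give a short proof of their
theorem. Over the field $\C(x^2,y^2,z^2)$ the deformation is a linear
change of three anticommuting variables, and the new central element is
$xyz$ times the determinant of that change. We include a direct proof of
their formula for Hochschild cocycles on a crossed product.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to explain, with very little calculation, the
deformations that C\u ald\u araru, Giaquinto and Witherspoon \cite{CGW}
found in their study of an example of Vafa and Witten \cite{VW}.

Let $G=\Z/2\times\Z/2$ act on $R=\C[x,y,z]$ by even numbers of sign
changes, and let $A=R\#_\alpha G$ be the crossed product twisted by a
nontrivial two-cocycle (Example \ref{example}). The infinitesimal
deformations of $A$ that do not come from $R$ are parametrized by triples
$q_1\in\C[y^2]$, $q_2\in\C[x^2]$, $q_3\in\C[z^2]$. The main result of
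\cite{CGW} is that each of them lifts to an explicit formal deformation,
whose center is topologically generated over $\C[[t]]$ by $x^2,y^2,z^2$
and one more element $w$, with the single relation
$$
w^2=x^2y^2z^2+\tfrac14t^2(y^2q_1^2+x^2q_2^2+z^2q_3^2)
-\tfrac14\ii\, t^3q_1q_2q_3\qquad(\ii=\sqrt{-1}).
$$

Our proof starts from the fact that the right side is the determinant of
a symmetric matrix $Q$ congruent to $D=\diag(x^2,y^2,z^2)$ modulo $t$.
Allowing denominators, we write $Q=UDU^T$ and use $U$ as a change of
variables. This places the deformed ring inside an undeformed one, so
associativity is automatic. The element $w$ becomes $(\det U)\,xyz$,
which is visibly central and has square $\det Q$.

Section 2 describes earlier work, and Section 3 fixes notation. In
Section 4 we prove the general formula for cocycles given in
\cite[Thm.\ 5.4]{CGW} and compute $\HH^*(A)$. The main result is proved in
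Sections 5 and 6, as Theorems \ref{deform} and \ref{center}. Those two
sections use Section 4 only to name the cohomology class being lifted.
No result of \cite{CGW} is assumed.

\section{Context and earlier work}

\subsection{The algebraic proofs}
In \cite{CGW} the deformation comes from a universal deformation formula
in the sense of Giaquinto and Zhang \cite{GZ}. One checks that six skew
derivations and three automorphisms make $A$ a module algebra over a
Hopf algebra. The centrality of $w$ and the value of $w^2$ are then
obtained by expanding products. Witherspoon generalized the formula in
\cite{W1}. For constant $q_1,q_2,q_3$ the deformation is a twisted graded
Hecke algebra, and its flatness also follows from the
Poincar\'e--Birkhoff--Witt criterion of \cite{W2}.

The closest work to ours is that of Gan and Highfield \cite{GH}, who
found the centers of twisted graded Hecke algebras for homocyclic
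groups, extending formulas of Douglas and Fiol \cite{DF}. For our group
this is the case of constant $q_1,q_2,q_3$. The idea of embedding the
deformed algebra in a localized crossed product occurs there, and is
familiar from the Dunkl embedding of a rational Cherednik algebra
\cite{EG}.

\subsection{Anticommuting variables}
The description of this orbifold by three anticommuting variables comes
from physics. Berenstein and Leigh \cite{BL} deform the anticommutators
to central polynomials and find the cubic central element by computing
commutators. For constant anticommutators, Berenstein \cite{B} expands
its square and writes down representations by Pauli matrices. These
papers do not address flatness. The relations in question are those of a
ternary Clifford algebra (compare \cite{LS} for the conifold), and the
alternating product used in Lemma \ref{det} is classical in that subject.

What we add is the substitution of Lemma \ref{subst}. It fixes
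$x^2,y^2,z^2$, so polynomial $q_1,q_2,q_3$ are no harder than constant
ones, and it yields flatness, centrality and the relation together. We
need no Hopf algebra, no Poincar\'e--Birkhoff--Witt theorem and no
structure theory of Clifford algebras.

\subsection{Cocycles}
The isomorphism $\HH^*(R\#_\alpha G)\cong\HH^*(R,R\#_\alpha G)^G$ follows
from a spectral sequence of \c Stefan \cite{S}. It is made explicit in
\cite{CGW} and \cite{SW} by way of an auxiliary subalgebra of the
enveloping algebra and the Eckmann--Shapiro Lemma. We use instead the
standard device of cochains relative to a separable subalgebra \cite{GS}.

\section{Definitions}

Let a finite group $G$ act on a $\C$-algebra $R$, and let
$\alpha:G\times G\to\C^\times$ be a normalized two-cocycle. The
{\em crossed product} $A=R\#_\alpha G$ is
$\bigoplus_{\sigma\in G}R\ov\sigma$, with
$\ov\sigma p=(\sigma\cdot p)\ov\sigma$ for $p\in R$ and
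$\ov\sigma\,\ov\tau=\alpha(\sigma,\tau)\ov{\sigma\tau}$. We write
$K=\bigoplus_\sigma\C\ov\sigma$ for the twisted group algebra.

The group $G$ acts on $A$ by conjugation by the $\ov\sigma$. Hence it acts
on the Hochschild complex $C^n(R,A)=\Hom_\C(R^{\otimes n},A)$ and on its
cohomology $\HH^n(R,A)$. As usual, $\HH^n(A)=\HH^n(A,A)$. A {\em formal
deformation} of $A$ is an associative $\C[[t]]$-bilinear product on
$A[[t]]$ with $u*v=uv+t\mu_1(u,v)+\cdots$ for $u,v\in A$. The Hochschild
two-cocycle $\mu_1$ is its {\em infinitesimal}.

\begin{ex}\label{example}
Let $R=\C[x,y,z]$ and $G=\{1,a,b,c\}$. The elements $c,a,b$ fix $x,y,z$
respectively, and each negates the other two variables. Take the cocycle
for which $\ov a,\ov b,\ov c$ have square $1$, anticommute, and satisfy
$$
\ov a\,\ov b=\ii\,\ov c,\qquad \ov b\,\ov c=\ii\,\ov a,\qquad
\ov c\,\ov a=\ii\,\ov b .
$$
Then $\ov c,\ov a,\ov b$ transform under $G$ by the same characters as
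$x,y,z$, respectively.

Put $S=\C[x^2,y^2,z^2]$. The ring $A$ is a free $S$-module on the elements
$x^iy^jz^k\ov\sigma$ with $i,j,k\in\{0,1\}$. Since $G$ acts faithfully on
the domain $R$, an element of $A$ commuting with $R$ lies in $R$. So the
center of $A$ is $R^G=S\oplus S\,xyz$.
\end{ex}

\section{Hochschild cohomology}

In the following theorem $R$, $G$ and $\alpha$ are arbitrary.

\begin{thm}\label{cocycles}
Let $A=R\#_\alpha G$. For $f\in C^n(R,A)^G$, put
$$
\tilde f(p_1\ov{\sigma_1},\ldots,p_n\ov{\sigma_n})=
f\bigl(p_1,\ \sigma_1\cdot p_2,\ \ldots,\
(\sigma_1\cdots\sigma_{n-1})\cdot p_n\bigr)\,
\ov{\sigma_1}\cdots\ov{\sigma_n}.
$$
Then $f\mapsto\tilde f$ is a map of complexes. It induces an isomorphism
$\HH^n(R,A)^G\cong\HH^n(A)$, whose inverse is restriction to $R$.
\end{thm}

\begin{proof}
Tensor the bar resolution of $A$ over $K$ instead of $\C$. The resulting
complex has terms $A\otimes_KM_n\otimes_KA$, where $M_n=A^{\otimes_Kn}$
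and $M_0=K$, and the usual contraction shows that it resolves $A$. The
terms are projective $A$-bimodules, because $K\otimes K^{op}$ is
semisimple by Maschke's theorem. So the $K$-bimodule maps $M_n\to A$ form
a subcomplex of $C^*(A,A)$ whose inclusion is a quasi-isomorphism.

Moving group elements to the right identifies $M_n$ with
$R^{\otimes n}\otimes K$. Thus the right $K$-linear maps $M_n\to A$ are
exactly the maps $\tilde f$ with $f\in C^n(R,A)$. Since
$\ov\sigma m=(\sigma\cdot m)\ov\sigma$ for $m\in R^{\otimes n}$, such a map
is left $K$-linear exactly when $f$ is invariant. Restriction to $R$,
which commutes with the differentials, therefore identifies our subcomplex
with $C^*(R,A)^G$. Finally, taking $G$-invariants is exact.
\end{proof}

Suppose now that an invariant class is given by a cocycle $f:P_n\to A$ on
another projective bimodule resolution of $R$, and that $\psi$ is a
comparison map from the bar resolution to $P_\bullet$. Then $f\circ\psi_n$
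and its average over $G$ represent the same class, and the theorem applies
to the average. This is \cite[Thm.\ 5.4]{CGW}. (The invariance of
$f\circ\psi_n$ is an implicit hypothesis there, as noted in \cite{SW}.)

\begin{ex}\label{hh}
Let $A$ be as in Example \ref{example}, and let $\Lambda$ be the exterior
algebra on the basis $\xi,\eta,\zeta$ dual to $x,y,z$. By the Koszul
resolution \cite[\S4.5]{Wei}, $\HH^*(R,R\ov\sigma)$ is the cohomology of
$R\ov\sigma\otimes\Lambda$ under multiplication by
$$
(x-\sigma\cdot x)\xi+(y-\sigma\cdot y)\eta+(z-\sigma\cdot z)\zeta .
$$
For $\sigma=1$ this element is zero. For $\sigma=a$ it is $2x\xi+2z\zeta$.
As $x,z$ is a regular sequence, the cohomology is then free over $\C[y]$
on $\ov a\,\xi\zeta$ and $\ov a\,\xi\eta\zeta$. The cases $\sigma=b,c$ are
symmetric, and taking invariants gives $\HH^*(A)$. In degree two,
$\ov a\,\xi\zeta$ is invariant, so $\HH^2(A)$ is the direct sum of
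$\HH^2(R)^G$ and the space of {\em twisted classes}
\begin{equation}\label{twisted}
q_1\ov a\,\xi\zeta+q_2\ov c\,\eta\zeta+q_3\ov b\,\xi\eta,\qquad
q_1\in\C[y^2],\quad q_2\in\C[x^2],\quad q_3\in\C[z^2].
\end{equation}
The Koszul resolution embeds in the bar resolution by antisymmetrization.
So the class of a two-cocycle $\mu$ on $A$ is represented by the form whose
coefficient of $\xi\zeta$ is $\mu(x,z)-\mu(z,x)$, and similarly for
$\eta\zeta$ and $\xi\eta$.
\end{ex}

\section{Formal deformations}

From now on $A$ is the ring of Example \ref{example}, and $q_1,q_2,q_3$ are
any elements of $S$. Let $L$ be the fraction field of $S$, and let
$A_L=L\otimes_SA\supset A$. We calculate in $A_L[[t]]$, with its
{\em undeformed} product.

The elements
$$
X_1=x\ov c,\qquad X_2=y\ov a,\qquad X_3=z\ov b
$$
commute with $K$, anticommute with each other, and have squares
$x^2,y^2,z^2$. So on their $L[[t]]$-span $V$ we have
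$$
ef+fe=2\langle e,f\rangle,
$$
where $\langle\ ,\ \rangle$ is the symmetric bilinear form with matrix
$D=\diag(x^2,y^2,z^2)$. Put
$$
Q=D+\frac{\ii t}{2}\begin{pmatrix}
0&-q_3&q_1\\ -q_3&0&-q_2\\ q_1&-q_2&0\end{pmatrix},
\qquad U=(QD^{-1})^{1/2}.
$$
The square root is given by the binomial series, so $U$ has entries in
$L[[t]]$ and $U\equiv I\pmod t$. The identity $DM^T=MD$ holds for
$M=QD^{-1}$, hence for its powers, hence for $U$. Therefore
\begin{equation}\label{gram}
UDU^T=U^2D=Q .
\end{equation}
In other words, the elements $E_r=\sum_sU_{rs}X_s$ of $V$ satisfy
$\langle E_r,E_s\rangle=Q_{rs}$.

\begin{lem}\label{subst}
The elements $\tx=E_1\ov c$, $\ty=E_2\ov a$, $\tz=E_3\ov b$ are congruent to
$x,y,z$ modulo $t$, transform under $G$ as $x,y,z$ do, and have squares
$x^2,y^2,z^2$. Moreover
$$
[\tx,\tz]=tq_1\ov a,\qquad[\ty,\tz]=tq_2\ov c,\qquad[\tx,\ty]=tq_3\ov b .
$$
\end{lem}

\begin{proof}
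The $E_r$ commute with $K$, are congruent to the $X_r$, and have squares
$Q_{rr}=D_{rr}$. This gives the first sentence. Next,
$$
[\tx,\tz]=(E_1E_3+E_3E_1)\,\ov c\,\ov b=2Q_{13}\,\ov c\,\ov b=tq_1\ov a .
$$
In the same way $[\ty,\tz]=2Q_{23}\,\ov a\,\ov b=tq_2\ov c$ and
$[\tx,\ty]=2Q_{12}\,\ov c\,\ov a=tq_3\ov b$.
\end{proof}

Since the squares are unchanged, there is an $S[[t]]$-linear map
$$
\phi:A[[t]]\longrightarrow A_L[[t]],\qquad
\phi(x^iy^jz^k\ov\sigma)=\tz^k\ty^j\tx^i\,\ov\sigma\quad(i,j,k\geq0).
$$
It is congruent to the inclusion modulo $t$, so it is injective. Write
$[i]\in\{0,1\}$ for the parity of an integer $i$.

\begin{thm}\label{deform}
The image of $\phi$ is a subring, and $u*v=\phi^{-1}(\phi(u)\phi(v))$ is a
formal deformation of $A$. For $p=x^iy^jz^k$ and $p'=x^\ell y^mz^n$ we have
$p\ov\sigma*p'\ov\tau=(p*(\sigma\cdot p'))\,\ov\sigma\,\ov\tau$ and
\begin{equation}\label{product}
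\begin{split}
p*p'=pp'&+t\,pp'\left((-1)^\ell[in]\frac{q_1}{xz}\,\ov a
+(-1)^m[jn]\frac{q_2}{yz}\,\ov c
+(-1)^\ell[im]\frac{q_3}{xy}\,\ov b\right)\\
&+t^2\,pp'\,(-1)^\ell[ijmn]\frac{q_2q_3}{xy^2z}\,\ov c\,\ov b .
\end{split}
\end{equation}
Every twisted class \eqref{twisted} is the class of the infinitesimal of
such a deformation.
\end{thm}

\begin{proof}
By Lemma \ref{subst},
$\phi(p\ov\sigma)\phi(p'\ov\tau)=\phi(p)\phi(\sigma\cdot p')\,\ov\sigma\,\ov\tau$.
So it suffices to compute $\phi(p)\phi(p')$, and by $S$-linearity we may
take all exponents in $\{0,1\}$. In $\tz^k\ty^j\tx^i\,\tz^n\ty^m\tx^\ell$,
exchange $\tx^i$ with $\tz^n$. Then exchange $\ty^j$ with $\tz^n$, and
$\tx^i$ with $\ty^m$. The result is
$$
\tz^k\bigl(\tz^n\ty^j+jn\,tq_2\ov c\bigr)
\bigl(\ty^m\tx^i+im\,tq_3\ov b\bigr)\tx^\ell
\;+\;in\,tq_1\,\tz^k\ty^j\,\ov a\,\ty^m\tx^\ell .
$$
In each of the five terms, $\tz,\ty,\tx$ now occur in that order. Moving the
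group elements to the right gives the image under $\phi$ of the right side
of \eqref{product}, which lies in $A[t]$. Thus the image of $\phi$ is a
subring, and $*$ is associative because the product of $A_L[[t]]$ is.

Finally, the antisymmetrization of $\mu_1$ takes the values
$q_1\ov a$, $q_2\ov c$, $q_3\ov b$ on $(x,z)$, $(y,z)$, $(x,y)$. The last
assertion follows from Example \ref{hh}.
\end{proof}

\begin{rem}
For $q_1,q_2,q_3$ as in \eqref{twisted}, the product $*$ is identical to
that of the algebra $A_F$ in \cite{CGW}. The coefficient of $t$ is, term by
term, the cocycle of \cite[Ex.\ 5.5]{CGW} with $p_1=p_2=p_3=0$. The only
higher term in \cite[(6.4)]{CGW} is $t^2$ times the product of
\begin{align*}
D_2D_3(p\ov\sigma)&=[ij]\,\chi(\sigma)\,q_2q_3\,
x^{i-1}y^{j-1}z^k\,\ov c\,\ov b\,\ov\sigma,\\
D_2'D_3'(p'\ov\tau)&=[mn]\,x^\ell y^{m-1}z^{n-1}\,\ov\tau,
\end{align*}
where $\chi$ is the character of $yz$. For odd $m,n$ we have
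$\chi(\sigma)\,\sigma\cdot(x^\ell y^{m-1}z^{n-1})=(\sigma\cdot p')/yz$, so
this is the $t^2$ term of Theorem \ref{deform}.
\end{rem}

\section{The center of the deformed algebra}

The element of $A[t]$ that replaces $xyz$ is
$$
w=xyz+\tfrac12t\,(yq_1\ov a+xq_2\ov c+zq_3\ov b).
$$

\begin{lem}\label{det}
$\phi(w)=(\det U)\,xyz$.
\end{lem}

\begin{proof}
The trilinear map on $V$ given by
$$
T(e,f,g)=efg-\langle f,g\rangle e+\langle e,g\rangle f-\langle e,f\rangle g
$$
vanishes when $e=f$ or $f=g$, since $f^2=\langle f,f\rangle$. So it is
alternating, and
$$
T(E_3,E_2,E_1)=(\det U)\,T(X_3,X_2,X_1).
$$
As $\ov b\,\ov a\,\ov c=-\ii$, we have $E_3E_2E_1=\ii\,\tz\ty\tx$ and
$X_3X_2X_1=\ii\,xyz$. The right side is therefore $\ii(\det U)\,xyz$, and
the left side is
$$
\ii\,\tz\ty\tx+\tfrac12\ii t\,(q_3E_3+q_1E_2+q_2E_1)=\ii\,\phi(w).\qedhere
$$
\end{proof}

\begin{thm}\label{center}
The center of $(A[[t]],*)$ is $S[[t]]\oplus S[[t]]\,w$, and
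\begin{equation}\label{relation}
w*w=\det Q=x^2y^2z^2+\tfrac14t^2(y^2q_1^2+x^2q_2^2+z^2q_3^2)
-\tfrac14\ii\,t^3q_1q_2q_3 .
\end{equation}
Thus the center is the $t$-adic completion of the $\C[[t]]$-algebra
generated by $x^2,y^2,z^2,w$, and \eqref{relation} is a defining relation
for that algebra.
\end{thm}

\begin{proof}
The map $\phi$ fixes $S[[t]]$ and sends $w$ to $(\det U)\,xyz$. All these
images are central in $A_L[[t]]$, so $S[[t]]$ and $w$ are central for $*$.
By \eqref{gram},
$$
\phi(w*w)=(\det U)^2\det D=\det Q .
$$

Conversely, let $v$ be central for $*$. Its constant term lies in the
center $S\oplus S\,xyz$ of $A$. So $v=s+s'w+tv'$ with $s,s'\in S$, and $v'$
is again central. Iterating gives $v\in S[[t]]+S[[t]]\,w$. The coefficient
of the basis element $xyz$ shows that the sum is direct, so there are no
further relations.
\end{proof}

For example, write $\hat x,\hat y,\hat z$ for $x^2,y^2,z^2$, and take
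$q_1=2\hat y^j$, $q_2=2\hat x^i$, $q_3=2\hat z^k$. Then \eqref{relation}
becomes
\begin{equation}\label{monomial}
w^2=\hat x\hat y\hat z+t^2(\hat x^{2i+1}+\hat y^{2j+1}+\hat z^{2k+1})
-2\ii\,t^3\hat x^i\hat y^j\hat z^k ,
\end{equation}
which is \cite[(7.3)]{CGW}. (The factors $1/2$ in the choice of
$q_1,q_2,q_3$ there should read $2$.)

We close with three geometric comments.
\begin{enumerate}
\item The center does not deform to first order, because $Q-D$ has zero
diagonal and so $\det Q$ has no term linear in $t$.

\item The three singular curves are smoothed away from the origin. To see
this, take a singular point of the generic fiber of \eqref{monomial}, with
coordinates of $t$-adic absolute value at most $1$ in an algebraic closure
of $\C((t))$. Put $P=\hat x\hat y\hat z$ and
$M=-2\ii t^3\hat x^i\hat y^j\hat z^k$. At this point $w=0$ and
$$
(2i+1)\,t^2\hat x^{2i+1}=-P-iM,
$$
with similar equations for $\hat y$ and $\hat z$. If $|\hat x|=1$, these
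force $|P|=|t|^2$ and then $|\hat y|=|\hat z|=1$, which is absurd. By
symmetry, every singular point specializes to the origin.

If $i,j,k\geq1$, then $|M|\leq|t|^3|P|$, and multiplying the three
equations gives $|P|^3\leq|t|^6|P|^3$. So $P=0$, and the equations show
that the origin is the only singular point. It is not an ordinary double
point, as the right side of \eqref{monomial} vanishes there to order three.

\item The last two comments of \cite{CGW} should be read with positive
exponents. For $i=j=k=0$ there is an ordinary double point at
$\hat x=\hat y=\hat z=\ii t$, $w=0$. It is the conifold point studied in
\cite{B}.
\end{enumerate}

\end{document}
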